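\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\lrt}{\longrightarrow}
\newcommand{\SA}{\mathscr{A}}
\newcommand{\SD}{\mathscr{D}}
\newcommand{\SF}{\mathscr{F}}
\newcommand{\SG}{\mathscr{G}}
\newcommand{\SH}{\mathscr{H}}
\newcommand{\SP}{\mathscr{P}}
\newcommand{\ST}{\mathscr{T}}
\newcommand{\SU}{\mathscr{U}}
\newcommand{\SV}{\mathscr{V}}
\newcommand{\SX}{\mathscr{X}}
\newcommand{\Mod}{\mathrm{Mod}\mbox{-}}
\newcommand{\lMod}{\mbox{-}\mathrm{Mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
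\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\fl}{fl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Functorially finite torsion pairs]{Functorially finite torsion pairs and $\tau$-tilting finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the correspondence between $\tau$-tilting theory and functorially finite torsion pairs extends to the category of all modules over an arbitrary ring. In any Grothendieck category, a contravariantly finite torsion-free class is shown to be closed under direct limits. Hence support $\tau^-$-tilting subcategories are in bijection with functorially finite torsion-free classes. Over any ring, a functorially finite torsion pair is generated by a pure projective module, which proves a conjecture of Bazzoni, Herzog, P\v{r}\'ihoda, \v{S}aroch and Trlifaj. An example shows that such a pair need not come from a support $\tau$-tilting subcategory. Finally, we prove that all torsion pairs over a ring $R$ are functorially finite if and only if $R$ is left and right perfect and its bricks of finite length have bounded length. This property is left-right symmetric. When it holds, there are only finitely many torsion pairs, and all of them come from two-term silting complexes of finitely generated projective modules.
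\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\tau$-tilting theory of a finite dimensional algebra rests on three theorems. Adachi, Iyama and Reiten \cite{AIR} identified support $\tau$-tilting modules with functorially finite torsion classes, and support $\tau^-$-tilting modules with functorially finite torsion-free classes. By a theorem of Smal{\o} \cite{Sm}, both kinds of modules describe the same torsion pairs. Demonet, Iyama and Jasso \cite{DIJ} proved that all torsion classes are functorially finite precisely when there are finitely many of them, and precisely when there are finitely many bricks.

Building on work of Iyama, J{\o}rgensen and Yang \cite{IJY}, Asadollahi, Sadeghi and Treffinger \cite{AST} studied support $\tau$-tilting and support $\tau^-$-tilting subcategories of abelian categories in which no Auslander--Reiten translation is available. They showed that these subcategories give functorially finite torsion classes and torsion-free classes, respectively. They also introduced $\tau$-$\tau^-$-quadruples, which record the torsion pairs that arise in both ways. This leaves three questions. Does every functorially finite class arise from such a subcategory? Does every functorially finite torsion pair belong to a quadruple? When does the theory account for all torsion pairs? We answer these questions for the category $\Mod R$ of all right modules over an arbitrary ring $R$.

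For torsion-free classes the first answer is positive in every Grothendieck category.

\begin{theorem}[Theorem~\ref{AIRtheorem}]\label{IntroA}
Let $\SG$ be a Grothendieck category. A torsion-free class in $\SG$ is functorially finite if and only if it is closed under direct limits. The map $\SU\mapsto\Sub\SU$ is a bijection
\[
\{\mbox{support $\tau^-$-tilting subcategories}\}\lrt\{\mbox{functorially finite torsion-free classes}\}.
\]
\end{theorem}

Closure under direct limits was characterized through approximations by Zhang and Wei \cite{ZW} and by Breaz and \v{Z}emli\v{c}ka \cite{BZ} for modules, and by Parra, Saor\'in and Virili \cite{PSV} for Grothendieck categories. In those criteria the approximations are minimal or have Ext-injective kernels. Arbitrary approximations were treated by Bican \cite{Bi} for exact hereditary torsion theories. We put no condition on the approximations or on the torsion pair. The proof adapts the tree modules of Sl\'avik and Trlifaj \cite{SlT} and \v{S}aroch \cite{Sa2}, together with the counting argument of \cite[Lemma~3.2]{Sa1}.

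We call a torsion pair functorially finite if both of its classes are. By Theorem~\ref{IntroA}, in $\Mod R$ these turn out to be the elementary torsion pairs of Bazzoni, Herzog, P\v{r}\'ihoda, \v{S}aroch and Trlifaj \cite{BHPST}, that is, the pairs of definable classes. Those authors conjectured that the torsion class of an elementary pair has enough pure projective modules \cite[Conjecture~1.9]{BHPST}. They verified this for tilting torsion pairs and over right noetherian rings. Part (1) below proves the conjecture.

\begin{theorem}[Theorems~\ref{PairTheorem} and \ref{Counterexample}]\label{IntroB}
\leavevmode
\begin{itemize}
\item[$(1)$] A torsion pair $(\ST,\SF)$ in $\Mod R$ is functorially finite if and only if it is elementary, if and only if $R$ has a left $\ST$-approximation $R\to P$ with $P$ pure projective.
\item[$(2)$] There are a ring $R$ and a functorially finite torsion pair in $\Mod R$ whose torsion class is not generated by a support $\tau$-tilting subcategory.
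\end{itemize}
\end{theorem}

So the two halves of the Adachi--Iyama--Reiten theorem behave differently over general rings. Our main result shows that the difference disappears once all torsion pairs are functorially finite, and it identifies the rings for which this happens. A \emph{brick} is a module whose endomorphism ring is a division ring.

\begin{theorem}[Theorem~\ref{MainTheorem}]\label{IntroC}
The following are equivalent for a ring $R$.
\begin{itemize}
\item[$(a)$] Every torsion pair in $\Mod R$ is functorially finite.
\item[$(b)$] Every torsion pair in $\Mod R$ extends to a $\tau$-$\tau^-$-quadruple.
\item[$(c)$] Every torsion class in $\Mod R$ is $\Gen H^0(P)$ for a two-term silting complex $P$ of finitely generated projective modules.
\item[$(d)$] $R$ is left and right perfect, and $\Mod R$ has finitely many torsion classes.
\item[$(e)$] $R$ is left and right perfect, and the bricks of finite length in $\Mod R$ have bounded length.
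\end{itemize}
These conditions hold for $R$ if and only if they hold for $R^{\rm op}$. They imply that there are finitely many bricks up to isomorphism, and that each brick has finite length both over $R$ and over its endomorphism ring.
\end{theorem}

For finite dimensional algebras, the closest results are the theorem of \cite{DIJ}, its extension to large modules in \cite{AMV2}, the first brick-Brauer--Thrall theorem of Schroll and Treffinger \cite{ScT}, and Sentieri's theorem on large bricks \cite{Se1}. See \cite{Se2} for brick-finiteness in length categories. In Theorem~\ref{IntroC} there is no base field and no duality. Conditions $(a)$--$(c)$ assume no chain condition, and in $(e)$ the finiteness over endomorphism rings that mutation requires has to be proved. The symmetry statement is a brick analogue of the left-right symmetry of finite representation type, due to Eisenbud and Griffith \cite{EG}.

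Section~\ref{Sec:Prelim} collects definitions and the results that we quote. Theorem~\ref{IntroA} is proved in Section~\ref{Sec:Free} and Theorem~\ref{IntroB} in Section~\ref{Sec:Pairs}. Section~\ref{Sec:Bricks} deals with modules of finite length over a ring whose bricks have bounded length. Theorem~\ref{IntroC} is proved in Section~\ref{Sec:Finite}.

\section{Preliminaries}\label{Sec:Prelim}

Subcategories are full and closed under isomorphisms. For a subcategory $\SX$ of an abelian category, $\SX^{\perp_i}$ and ${}^{\perp_i}\SX$ denote the kernels of $\Ext^i(\SX,-)$ and $\Ext^i(-,\SX)$, where $\Ext^0=\Hom$. We write $\Fac\SX$ and $\Sub\SX$ for the quotients and the subobjects of objects of $\SX$. The subcategory $\SX$ is \emph{contravariantly finite} if every object has a right $\SX$-approximation, \emph{covariantly finite} if every object has a left $\SX$-approximation, and \emph{functorially finite} if both hold.

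A covariantly finite subcategory which is closed under direct summands is closed under products. Indeed, the left approximation of a product of its objects is a split monomorphism.

The torsion radical of a torsion pair $(\ST,\SF)$ is denoted by $t$. The class $\ST$ is always contravariantly finite, and $\SF$ is always covariantly finite.

\subsection{$\tau$-tilting subcategories}

\begin{definition}[{\cite[Definitions~3.1 and 6.1]{AST}}]\label{DefTau}
Let $\SA$ be an abelian category, and let $\SV$ and $\SU$ be subcategories closed under finite direct sums and direct summands.
\begin{itemize}
\item[$(1)$] Suppose that $\SA$ has enough projectives. Then $\SV$ is \emph{support $\tau$-tilting} if it is contravariantly finite, $\Ext^1(\SV,\Fac\SV)=0$, and each projective object has a left $\SV$-approximation with cokernel in $\SV$.
\item[$(2)$] Suppose that $\SA$ has enough injectives. Then $\SU$ is \emph{support $\tau^-$-tilting} if it is covariantly finite, $\Ext^1(\Sub\SU,\SU)=0$, and each injective object has a right $\SU$-approximation with kernel in $\SU$.
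\end{itemize}
\end{definition}

\begin{proposition}[{\cite[Corollary~5.4, Proposition~6.7, Corollary~6.8]{AST}}]\label{ASTfacts}
If $\SV$ is support $\tau$-tilting, then $\Fac\SV$ is a functorially finite torsion class. If $\SU$ is support $\tau^-$-tilting, then $\SF=\Sub\SU$ is a functorially finite torsion-free class and $\SU=\SF\cap\SF^{\perp_1}$.
\end{proposition}

We say that $(\ST,\SF)$ \emph{extends to a $\tau$-$\tau^-$-quadruple} if $\ST=\Fac\SV$ and $\SF=\Sub\SU$ for such $\SV$ and $\SU$. By \cite[Theorems~5.7 and 6.10]{AST}, this means that $({}^{\perp_1}\ST,\ST,\SF,\SF^{\perp_1})$ is a $\tau$-$\tau^-$-quadruple in the sense of \cite[Definition~7.1]{AST}.

\subsection{Modules}
For a module $M$, let $\Gen M$ be the class of quotients of direct sums of copies of $M$, and let $M^+=\Hom_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$. A subcategory is \emph{definable} if it is closed under products, direct limits and pure submodules. A module is \emph{finendo} if it is finitely generated over its endomorphism ring, and \emph{endofinite} if it has finite length over that ring.

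If $\Gen M$ is closed under products, then $M$ is finendo. Indeed, the element $(m)_{m\in M}$ of $M^M$ is then the image of some $(x_1,\dots,x_r)$ under a map $M^r\to M^M$, and the $x_i$ generate $M$ over $\End(M)$.

By Bass's theorem \cite{Ba}, a ring is left perfect if and only if it is semilocal and every nonzero right module has a simple submodule. It is right perfect if and only if it is semilocal and every nonzero right module has a simple quotient. Equivalently, it is semilocal and its radical is T-nilpotent on the corresponding side.

\subsection{Hearts and silting complexes}\label{Hearts}
The \emph{heart} of a torsion pair $(\ST,\SF)$ in $\Mod R$ is
\[
\SH=\{X\in D(R)\mid H^{-1}(X)\in\SF,\ H^0(X)\in\ST,\ H^i(X)=0\mbox{ for }i\neq-1,0\}.
\]
By \cite{HRS} it is abelian, its short exact sequences are the triangles with all three terms in $\SH$, and $(\SF[1],\ST)$ is a torsion pair in $\SH$. In particular, inside $\SH$ the class $\ST$ is closed under subobjects and $\SF[1]$ is closed under quotients. We call an object of $\SH$ a \emph{stalk} if it lies in $\ST$ or in $\SF[1]$. Simple objects are stalks.

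A \emph{two-term silting complex} is a complex $P$ of \emph{finitely generated} projective modules, concentrated in degrees $-1$ and $0$, such that $\Hom(P,P[1])=0$ and $R$ lies in the thick subcategory generated by $P$. Put
\[
\ST_P=\{M\mid\Hom(P,M[1])=0\},\qquad \SF_P=\{M\mid\Hom(P,M)=0\}.
\]
We use the following facts from \cite{HKM} and \cite{AMV1}.
\begin{itemize}
\item $(\ST_P,\SF_P)$ is a torsion pair in $\Mod R$, and $\ST_P=\Gen H^0(P)$.
\item $H^0(P)$ is a silting module.
\item The functor $\Hom(P,-)$ is an equivalence from the heart $\SH_P$ of this torsion pair to $\Mod\End(P)$.
\end{itemize}
By \cite[Corollary~8.1.6]{AST}, the subcategory $\Add H^0(P)$ is support $\tau$-tilting.

\section{Functorially finite torsion-free classes}\label{Sec:Free}

Throughout this section $\SG$ is a Grothendieck category. The first lemma is a categorical form of the tree module construction of \cite{SlT, Sa2}. It does not use exactness of products.

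\begin{lemma}\label{Tree}
Let $\kappa$ be an infinite regular cardinal, let $(M_\alpha,f_{\beta\alpha})_{\alpha\le\beta<\kappa}$ be a direct system in $\SG$ with direct limit $M$, and let $X\in\SG$. There are a product $\Pi$ of copies of the $M_\alpha$, subobjects $D\subseteq Y\subseteq\Pi$ and a set $\Omega$ such that
\begin{itemize}
\item[$(i)$] $Y$ is a directed union of direct summands of $\Pi$;
\item[$(ii)$] $Y/D\cong M^{(\Omega)}$;
\item[$(iii)$] $|\Hom(D,X)|\le|\Omega|$.
\end{itemize}
\end{lemma}

\begin{proof}
Up to isomorphism, there is only a set of products $Z$ of fewer than $\kappa$ copies of the $M_\alpha$. Choose a strong limit cardinal $\mu>\kappa$ of cofinality $\kappa$ such that $|\Hom(Z,X)|\le\mu$ for all these $Z$. Then $\mu^{<\kappa}=\mu$ and $\mu^\kappa=2^\mu$.

Let $\Theta$ be the set of all functions $s\colon\alpha\to\mu$ with $\alpha<\kappa$, and write $\ell(s)=\alpha$. Let $\Omega$ be the set of all functions $\kappa\to\mu$. Thus $|\Theta|=\mu$ and $|\Omega|=2^\mu$. Put
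\[
\Pi=\prod_{s\in\Theta}M_{\ell(s)}.
\]
For $S\subseteq\Theta$, let $\Pi_S$ be the direct summand $\prod_{s\in S}M_{\ell(s)}$. Let $D$ be the directed union of the $\Pi_S$ with $|S|<\kappa$. There are $\mu$ such sets $S$, so $|\Hom(D,X)|\le\mu^\mu=2^\mu$. This is $(iii)$.

For $b\in\Omega$ and $\alpha<\kappa$, define $u_{b,\alpha}\colon M_\alpha\to\Pi$ as follows. Its component at the restriction $b|_\beta$ is $f_{\beta\alpha}$ for $\alpha\le\beta<\kappa$, and all its other components are zero. For $\alpha\le\beta$,
\begin{equation}\label{difference}
u_{b,\alpha}-u_{b,\beta}f_{\beta\alpha}\ \mbox{ factors through $\Pi_S$, where } S=\{b|_\gamma\mid\gamma<\beta\}.
\end{equation}
Put $Y=D+\sum_{b,\alpha}\im u_{b,\alpha}$.

Say that $\alpha$ \emph{separates} a finite set $E\subseteq\Omega$ if the restrictions $b|_\alpha$ with $b\in E$ are distinct. Every sufficiently large $\alpha<\kappa$ separates $E$. Suppose that $\alpha$ separates $E$, that $|S|<\kappa$, and that $\ell(s)<\alpha$ for all $s\in S$. The morphism
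\[
\Pi_S\oplus M_\alpha^E\lrt\Pi
\]
given by the inclusion and the $u_{b,\alpha}$ is split by the projection onto the coordinates in $S\cup\{b|_\alpha\mid b\in E\}$. By \eqref{difference} and the regularity of $\kappa$, the images of these morphisms form a directed family with union $Y$. This proves $(i)$.

By \eqref{difference}, the $u_{b,\alpha}$ induce an epimorphism $v\colon M^{(\Omega)}\to Y/D$. It is the direct limit, over the pairs $(E,\alpha)$ with $\alpha$ separating $E$, of the morphisms $M_\alpha^E\to Y/D$ induced by $u=(u_{b,\alpha})_{b\in E}$. Since direct limits are exact, the kernel of $M_\alpha^E\to Y/D$ is the union of the $u^{-1}(\Pi_S)$ with $|S|<\kappa$.

Given $S$, choose $\beta\ge\alpha$ larger than all $\ell(s)$ with $s\in S$. The projection of $\Pi$ onto the coordinates $b|_\beta$, $b\in E$, vanishes on $\Pi_S$, and its composite with $u$ is $f_{\beta\alpha}^E$. Hence $u^{-1}(\Pi_S)$ maps to zero in $M^{(\Omega)}$. Passing to the direct limit gives $\Ker v=0$, which proves $(ii)$.
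\end{proof}

\begin{proposition}\label{Limits}
Let $\SX$ be a subcategory of $\SG$ which is closed under products. Suppose that every directed union of direct summands of an object of $\SX$ lies in $\SX$. If $\SX$ is contravariantly finite, then it is closed under direct limits.
\end{proposition}

\begin{proof}
By the usual reduction to chains \cite[Corollary~1.7]{AR}, it suffices to treat the direct limit $M$ of a system in $\SX$ indexed by an infinite regular cardinal. Let $p\colon X\to M$ be a right $\SX$-approximation, and take $D\subseteq Y$ and $\Omega$ from Lemma~\ref{Tree}. Then $Y\in\SX$.

For $A\subseteq\Omega$, let $g_A$ be the composite $Y\to M^{(\Omega)}\to M$, where the second morphism is the identity on the summands indexed by $A$ and zero on the others. Choose $h_A\colon Y\to X$ with $ph_A=g_A$. Since $2^{|\Omega|}>|\Hom(D,X)|$, there are $A\neq A'$ such that $h_A$ and $h_{A'}$ agree on $D$. We may assume that there is some $b\in A\setminus A'$.

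The difference $h_A-h_{A'}$ induces a morphism $M^{(\Omega)}\to X$, whose restriction to the summand indexed by $b$ is a section of $p$. So $M$ is a direct summand of $X$, and $M\in\SX$.
\end{proof}

\begin{corollary}
A subcategory of $\Mod R$ is definable if and only if it is functorially finite and closed under pure submodules.
\end{corollary}

\begin{proof}
Definable subcategories are known to be functorially finite; see \cite{HJ}. Conversely, covariant finiteness gives closure under products. A directed union of direct summands is a pure submodule, so Proposition~\ref{Limits} applies.
\end{proof}

\begin{theorem}\label{AIRtheorem}
The following are equivalent for a torsion-free class $\SF$ in $\SG$.
\begin{itemize}
\item[$(a)$] $\SF$ is functorially finite.
\item[$(b)$] $\SF$ is closed under direct limits.
\item[$(c)$] $\SF=\Sub\SU$ for a support $\tau^-$-tilting subcategory $\SU$.
\end{itemize}
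Moreover, $\SU\mapsto\Sub\SU$ and $\SF\mapsto\SF\cap\SF^{\perp_1}$ are mutually inverse bijections between support $\tau^-$-tilting subcategories and functorially finite torsion-free classes.
\end{theorem}

\begin{proof}
Proposition~\ref{Limits} gives $(a)\Rightarrow(b)$. Proposition~\ref{ASTfacts} gives $(c)\Rightarrow(a)$, and it reduces the last assertion to the equivalence. The implication $(b)\Rightarrow(c)$ is essentially known \cite{BZ, PSV, ZW}. We prove it in the present language.

Every object of $\SF$ is the directed union of those subobjects which are quotients of finite powers of a fixed generator. These subobjects lie in $\SF$ and form a set up to isomorphism. Since $\SF$ is closed under coproducts and direct limits, every object of $\SG$ has a minimal right $\SF$-approximation by \cite[Theorem~3.2]{El}. Put $\SU=\SF\cap\SF^{\perp_1}$.

Let $g\colon U^1\to W$ be a minimal right $\SF$-approximation of an injective object, with kernel $U^0$. Wakamatsu's lemma gives $U^0\in\SU$. Given an exact sequence $0\to U^1\to E\to F\to0$ with $F\in\SF$, extend $g$ to $E$ and lift the extension along $g$. By minimality, the resulting morphism $E\to U^1$ restricts to an automorphism of $U^1$, so the sequence splits. Thus $U^1\in\SU$. An embedding of an object of $\SF$ into $W$ lifts to an embedding into $U^1$, so $\SF=\Sub\SU$.

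It remains to find left $\SU$-approximations, and it is enough to do so for $M\in\SF$. Take $W$ to be an injective cogenerator and put $C=U^0\oplus U^1$. The canonical morphism $j\colon M\to C'=C^{\Hom(M,C)}$ is a monomorphism. We have $C'\in\SU$, because $\Ext^1(F,\prod C_i)$ embeds in $\prod\Ext^1(F,C_i)$.

Let $N=\Coker j$. Since $\Hom(j,C)$ is onto and $\Ext^1(C',C)=0$, we get $\Ext^1(N,C)=0$. Any morphism $N\to W$ has image inside $\im g$, as $N$ is a quotient of $C'\in\SF$. It then lifts to $U^1$, as $\Ext^1(N,U^0)=0$. Hence $N$ embeds in a product of copies of $U^1$, and $N\in\SF$. So $\Ext^1(N,\SU)=0$, and $j$ is a left $\SU$-approximation.
\end{proof}

\section{Functorially finite torsion pairs}\label{Sec:Pairs}

From now on $R$ is a ring. In this section we describe the functorially finite torsion pairs in $\Mod R$, transfer them to left modules, and show that they need not extend to quadruples.

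\subsection{Pure projective generators}
The equivalence of $(b)$ and $(c)$ below comes from \cite[Proposition~1.3 and Theorem~1.4]{BHPST}. The construction used for $(d)$ is modelled on Whitehead's construction of a projective module with prescribed trace ideal \cite{Wh}.

\begin{theorem}\label{PairTheorem}
The following are equivalent for a torsion pair $(\ST,\SF)$ in $\Mod R$.
\begin{itemize}
\item[$(a)$] The pair is functorially finite.
\item[$(b)$] $\ST$ is closed under products and $\SF$ is closed under direct limits.
\item[$(c)$] There are a finitely presented module $N$ and an element $n\in N$ such that $tM=\{f(n)\mid f\in\Hom(N,M)\}$ for every module $M$.
\item[$(d)$] There is a left $\ST$-approximation $R\to P$ with $P$ pure projective.
\end{itemize}
They hold if and only if $\ST$ and $\SF$ are both definable.
\end{theorem}

\begin{proof}
$(a)\Rightarrow(b)$. The class $\ST$ is covariantly finite, hence closed under products. Theorem~\ref{AIRtheorem} applies to $\SF$.

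$(b)\Rightarrow(c)$. Taking products and direct limits of canonical sequences, we see that $t$ commutes with both. Let $(M_i,m_i)$ run through representatives of all pairs with $M_i$ finitely presented and $m_i\in tM_i$. Then $(m_i)_i\in t(\prod M_i)$. Writing $\prod M_i$ as a direct limit of finitely presented modules, we find a finitely presented $N$, an element $n\in tN$, and a map $N\to\prod M_i$ sending $n$ to $(m_i)_i$.

For any $M$, each element of $tM$ is the image of some $m_i$ under a map $M_i\to M$, so it is an image of $n$. Conversely, every image of $n$ lies in $tM$.

$(c)\Rightarrow(d)$. Note that $n\in tN$. Let $X$ be finitely presented with generators $x_1,\dots,x_r$. Put
\[
X'=(X\oplus N^r)/\langle x_1-n_1,\dots,x_r-n_r\rangle,
\]
where $n_i$ is the element $n$ in the $i$-th copy of $N$. Then $X'$ is finitely presented, and the canonical map $u\colon X\to X'$ has image in $tX'$. By $(c)$, every map from $X$ to a module in $\ST$ extends along $u$.

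Starting from $X_0=R$, form the sequence of maps $u_i\colon X_i\to X_{i+1}=X_i'$. Let $P$ be its direct limit, with canonical maps $f_i\colon X_i\to P$. Then $P$ is the sum of the images of the modules $tX_{i+1}$, so $P\in\ST$. Extending step by step, we see that every map from $X_i$ to a module in $\ST$ factors through $f_i$. For $i=0$, this says that $f_0$ is a left $\ST$-approximation.

Now apply the same factorization to $u_i\colon X_i\to tX_{i+1}$. It shows that $u_i$ factors through $f_i$, and hence through $X_i\to X_j$ for every $j>i$. Therefore the inverse system $(\Hom(X_i,K))_i$ satisfies the Mittag-Leffler condition for every module $K$.

Let $E\to P$ be a pure epimorphism with kernel $K$. The liftings of $f_i$ to $E$ form a nonempty torsor under $\Hom(X_i,K)$. Since $\varprojlim^1\Hom(X_i,K)=0$, the liftings can be chosen compatibly, and then they define a section of $E\to P$. Thus $P$ is pure projective.

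$(d)\Rightarrow(a)$. For an epimorphism $R^{(I)}\to M$, the pushout of $R^{(I)}\to P^{(I)}$ is a left $\ST$-approximation of $M$. Moreover $\ST=\Gen P$, so $\SF=P^{\perp_0}$. A direct limit is a pure quotient of a direct sum, and $P$ is pure projective. Hence $\SF$ is closed under direct limits, and Theorem~\ref{AIRtheorem} applies.

Finally, $(c)$ gives $tM'=M'\cap tM$ for every pure submodule $M'\subseteq M$. So the conditions imply that both classes are definable. Conversely, definability of both classes implies $(b)$.
\end{proof}

\begin{corollary}[{\cite[Conjecture~1.9]{BHPST}}]
Let $(\ST,\SF)$ be a torsion pair in $\Mod R$ with both classes definable. Then every module in $\ST$ is a pure quotient of a pure projective module in $\ST$.
\end{corollary}

\begin{proof}
The construction in $(c)\Rightarrow(d)$ can start from any finitely presented module $X$. It gives a left $\ST$-approximation $X\to P_X$ with $P_X$ pure projective. For $M\in\ST$, take a pure epimorphism $\bigoplus X_j\to M$ with all $X_j$ finitely presented. It factors through a map $\bigoplus P_{X_j}\to M$, which is again a pure epimorphism.
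\end{proof}

For $\SX\subseteq\Mod R$, put $\SX^\vee=\{L\in R\lMod\mid L^+\in\SX\}$. We use the same notation with the sides exchanged. The next statement is an instance of elementary duality.

\begin{proposition}\label{Duality}
The map $(\ST,\SF)\mapsto(\SF^\vee,\ST^\vee)$ is a bijection between the functorially finite torsion pairs in $\Mod R$ and those in $R\lMod$.
\end{proposition}

\begin{proof}
Take $(N,n)$ as in Theorem~\ref{PairTheorem}. For a left module $L$, let $t'L$ be the kernel of the map $L\to N\otimes_RL$, $l\mapsto n\otimes l$. The dual of this map is the evaluation $\Hom(N,L^+)\to L^+$ at $n$, whose image is $t(L^+)$. Hence
\[
(L/t'L)^+\cong t(L^+)\in\ST,\qquad (t'L)^+\cong L^+/t(L^+)\in\SF.
\]
Also $\Hom(\SF^\vee,\ST^\vee)=0$, since $(-)^+$ is faithful. So $(\SF^\vee,\ST^\vee)$ is a torsion pair with radical $t'$. As $N$ is finitely presented, $t'$ commutes with products and direct limits. The pair is therefore functorially finite by Theorem~\ref{PairTheorem}.

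Every module $M$ is pure in $M^{++}$, so $\ST^{\vee\vee}\subseteq\ST$ and $\SF^{\vee\vee}\subseteq\SF$. Two torsion pairs related by both inclusions coincide. The same argument applies on the other side.
\end{proof}

\subsection{A functorially finite pair without a quadruple}

\begin{theorem}\label{Counterexample}
There are a ring $R$ and a functorially finite torsion pair $(\ST,\SF)$ in $\Mod R$ such that $\ST\ne\Fac\SV$ for every support $\tau$-tilting subcategory $\SV$.
\end{theorem}

\begin{proof}
\emph{The ring.} Let $\Sigma$ be the monoid of all maps $r\colon\mathbb Q\to\mathbb Q$, written on the right, such that $vr\ge v$ for all $v$. Let $\Sigma_+$ be the ideal of those maps with $vr>v$ for all $v$. Fix a field $k$, let $A=k[\Sigma]$, and let $I$ be the two-sided ideal spanned by $\Sigma_+$.

There is an $x\in\Sigma_+$ such that, whenever $v<w$, some $u$ with $v<u<w$ satisfies $ux=w$. To construct it, enumerate the pairs $v<w$ and choose a new $u$ for each pair. At all points $u$ which are never chosen, put $ux=u+1$. Given $r\in\Sigma_+$, we can then choose, for each $v$, a point $vr'>v$ with $(vr')x=vr$. Thus $r=r'x$ with $r'\in\Sigma_+$. It follows that
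\[
I=Ix=Ax\quad\mbox{and}\quad I=I^2.
\]

Let $R$ be the triangular matrix ring for which $\Mod R$ is the category of morphisms $f\colon M_1\to M_0$ of left $A$-modules. Put
\[
\ST=\{f\mid I\cdot\Coker f=0\},\qquad \SF=\{(0\to M)\mid x\mbox{ acts injectively on }M\}.
\]
In any left $A$-module, the elements killed by $x$ are exactly those killed by $I$. So $\Hom(\ST,\SF)=0$, and $M_0'=\{m\in M_0\mid xm\in\im f\}$ is a submodule of $M_0$. The subobject $(M_1\to M_0')$ of $f$ lies in $\ST$, and the quotient lies in $\SF$ because $I=I^2$. Hence $(\ST,\SF)$ is a torsion pair. It satisfies Theorem~\ref{PairTheorem}$(b)$, so it is functorially finite.

\emph{A supposed approximation.} Suppose that $\ST=\Fac\SV$ with $\SV$ support $\tau$-tilting. The object $(0\to A)$ is projective, so its left $\SV$-approximation is a left $\ST$-approximation. This approximation is a monomorphism, since $(0\to A)$ embeds in $1_A\in\ST$. We get an exact sequence
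\begin{equation}\label{approx}
0\lrt(0\to A)\lrt T\lrt\sigma\lrt0
\end{equation}
with $T\in\ST$ and $\Ext^1_R(\sigma,\ST)=0$. Write $\sigma\colon P_1\to P_0$.

For a left $A$-module $M$, the objects $(M\to0)$ and $1_M$ lie in $\ST$. These two constructions are the exact right adjoints of the two evaluation functors. So
\[
\Ext^1_A(P_1,M)\cong\Ext^1_R(\sigma,(M\to0))=0,\qquad \Ext^1_A(P_0,M)\cong\Ext^1_R(\sigma,1_M)=0,
\]
and $P_1$ and $P_0$ are projective. The exact sequence $0\to(0\to M)\to1_M\to(M\to0)\to0$ now gives
\begin{equation}\label{extformula}
\Ext^1_R(\sigma,(0\to M))\cong\Coker\Hom_A(\sigma,M).
\end{equation}
This group vanishes for $M=P_1/IP_1$. Hence $A/I\otimes_A\sigma$ is a split monomorphism.

\emph{The contradiction.} Let $V$ be the right $A$-module with $k$-basis $\mathbb Q$. For $v\in\mathbb Q$, let $V_{\ge v}$ and $V_{>v}$ be the submodules spanned by the corresponding intervals. The quotient $V_{\ge v}/V_{>v}$ is killed by $I$, so $(V_{\ge v}/V_{>v})\otimes_A\sigma$ is injective.

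Let $0\neq z\in V\otimes_AP_1$. Regard $P_1$ as a direct summand of a free module, and let $v$ be the least rational number occurring in the coordinates of $z$. Then $z$ lies in $V_{\ge v}\otimes_AP_1$ but not in $V_{>v}\otimes_AP_1$. Since $P_0$ is flat, it follows that the image of $z$ in $V\otimes_AP_0$ is nonzero.

So $V\otimes_A\sigma$ is injective, which means that $\Hom_A(\sigma,V^+)$ is onto. By \eqref{approx} and \eqref{extformula}, every map $(0\to A)\to(0\to V^+)$ extends to $T$. Hence $(0\to V^+)\in\Gen T\subseteq\ST$, that is, $IV^+=0$. This is impossible, because $VI\neq0$.
\end{proof}

\begin{remark}
No such example exists over a left noetherian ring. There every definable torsion class in $\Mod R$ is generated by a silting module \cite{AH}. So Theorems~\ref{AIRtheorem} and \ref{PairTheorem} show that a torsion pair extends to a $\tau$-$\tau^-$-quadruple if and only if it is functorially finite.
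\end{remark}

\section{Bricks of bounded length}\label{Sec:Bricks}

Let $\fl R$ be the category of right modules of finite length. Throughout this section we assume:
\begin{itemize}
\item[$(*)$] $R$ is semilocal, and every brick in $\fl R$ has length at most $c$.
\end{itemize}
Our aim is to prove that these bricks are endofinite. We use tilts at simple objects, which are familiar for finite dimensional algebras \cite{As, KY}. Here the finiteness of the spaces involved must be deduced from $(*)$.

Let $\SD\subseteq D(R)$ consist of the complexes whose total cohomology has finite length. Then $K_0(\SD)=K_0(\fl R)=\mathbb Z^n$, where $n$ is the number of simple modules. A torsion pair in $\fl R$ has a heart $\SH\subseteq\SD$, which is defined as in \S\ref{Hearts} and has the same properties. We call its torsion class \emph{algebraic} if $\SH$ is a length category. In that case the classes of the simple objects of $\SH$ form a basis of $\mathbb Z^n$.

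By $(*)$, the classes of the bricks in $\fl R$ and of their shifts form a finite subset of $\mathbb Z^n$.

\begin{definition}
Let $\SH$ be the heart of a torsion pair $(\ST,\SF)$ in $\fl R$ or in $\Mod R$. Let $B$ and $L$ be nonisomorphic simple objects of $\SH$ which lie in $\SD$, with $B\in\ST$. An \emph{$(L,B)$-object} is an object $Y$ of finite length in $\SH$ such that $\Hom(Y,B)=0$, the object $L$ occurs exactly once as a composition factor of $Y$, and all other composition factors are isomorphic to $B$.
\end{definition}

\begin{lemma}\label{MultOne}
An $(L,B)$-object has simple top $L$, is a stalk, and has a division ring of endomorphisms. The lengths of the $(L,B)$-objects are bounded.
\end{lemma}

\begin{proof}
Let $Y$ be an $(L,B)$-object. Every nonzero quotient of $Y$ maps onto $L$. Therefore every proper subobject has only composition factors $B$, and so lies in $\ST$. In particular, the top of $Y$ is $L$.

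If the subobject $H^{-1}(Y)[1]$ is proper, then it lies in $\ST\cap\SF[1]=0$. So $Y$ is a stalk. The image of a nonzero endomorphism has $L$ as a composition factor, so it is all of $Y$, and the endomorphism is invertible. Finally, $[Y]=[L]+b[B]$ is the class of a brick or of a shifted brick, and $[B]\ne0$. This bounds $b$.
\end{proof}

\begin{lemma}\label{Tilt}
Let $\ST$ be an algebraic torsion class with heart $\SH$, and let $B\in\ST$ be simple in $\SH$. Then $\ST'=\ST\cap{}^{\perp_0}B$ is algebraic. The object $B[1]$ is simple in its heart $\SH'$, and every other simple object of $\SH'$ is an $(L,B)$-object of $\SH$ for some $L$.
\end{lemma}

\begin{proof}
We first show that every $Y\in\SH$ with $\Hom(Y,B)=0$ has a finite filtration by $(L,B)$-objects, with $L$ varying. If $Y\neq0$, choose a quotient of maximal length among those which are $(L,B)$-objects for some $L$. By maximality its kernel has no quotient $B$, and we conclude by induction on the length.

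Let $\SF'$ be the torsion-free class of $\ST'$. By Lemma~\ref{MultOne}, every $(L,B)$-object lies in $\ST'$ or in $\SF[1]$, and hence in $\SH'$. Also $B\in\SF'$. The first paragraph applies to all objects of $\ST'$ and of $\SF[1]$.

Let $Z\in\SF'$. Then $Z/tZ\in\SF$ and $tZ\in\ST\cap\SF'$. Let $Z_0$ be the smallest subobject of $tZ$ in $\SH$ such that the quotient has only composition factors $B$. Then $Z_0\in\ST\cap{}^{\perp_0}B=\ST'$. Since $tZ\in\SF'$, we get $Z_0=0$.

It follows that every object of $\SH'$ has a finite filtration in $\SH'$ by copies of $B[1]$ and by $(L,B)$-objects. Let $b$ bound the multiplicity of $B$ in all $(L,B)$-objects. Define a homomorphism $\delta\colon K_0(\SD)\to\mathbb Z$ by $\delta(B)=-1$ and $\delta(L)=b+1$ for the other simple objects $L$ of $\SH$. Then $\delta$ is positive on the nonzero objects of $\SH'$, and $\delta(B[1])=1$. All assertions follow.
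\end{proof}

Call a torsion class in $\fl R$ \emph{reachable} if it is obtained from $\fl R$ by finitely many steps $\ST\mapsto\ST\cap{}^{\perp_0}B$ as in Lemma~\ref{Tilt}. Reachable classes are algebraic.

\begin{lemma}\label{HomFinite}
There are finitely many bricks in $\fl R$ up to isomorphism. Each such brick $Z$ is simple in the heart of a reachable torsion class, and $\Hom(K,Z)$ is finite dimensional over $\End(Z)$ for all $K\in\fl R$.
\end{lemma}

\begin{proof}
To an algebraic torsion class attach the submonoid of $\mathbb Z^n$ formed by the classes of the objects in its heart. It is generated by a basis consisting of classes of bricks and shifted bricks, so only finitely many monoids occur.

If $\ST'\subsetneq\ST$ are algebraic, choose $0\neq M\in\ST\cap\ST'^{\perp_0}$. The monoid of $\ST$ contains $[M]$ and that of $\ST'$ contains $-[M]$, so the two monoids differ. Hence chains of algebraic classes have bounded length. Each class admits at most $n$ steps, so there are finitely many reachable classes.

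Let $Z$ be a brick, and let $\ST$ be minimal among the reachable classes containing $Z$. Let $B$ be a simple subobject of $Z$ in the heart of $\ST$. Then $B\in\ST$, and minimality gives a nonzero map $Z\to B$. The composite $Z\to B\to Z$ is nonzero, hence invertible. So $Z\cong B$. This proves the first two assertions.

Now let $t'$ and $\SH'$ be the radical and the heart of $\ST\cap{}^{\perp_0}Z$. Then
\[
\Hom(K,Z)\cong\Hom_{\SH'}((K/t'K)[1],Z[1]).
\]
This is finite dimensional over $\End(Z)$, since $\SH'$ is a length category in which $Z[1]$ is simple.
\end{proof}

\begin{proposition}\label{Endofinite}
Under assumption $(*)$, every brick of finite length is endofinite.
\end{proposition}

\begin{proof}
By Lemma~\ref{HomFinite}, it suffices to prove the following for each reachable class: the total cohomology of every simple object $L$ of its heart is finite dimensional over $\End(L)$. This holds for $\fl R$, because $R$ is semilocal. Assume it for $\ST$, and let $B$ and $\SH'$ be as in Lemma~\ref{Tilt}. It holds for $B[1]$. Any other simple object $X$ of $\SH'$ is an $(L,B)$-object for some $L$, and
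\[
\Ext^1_{\SH}(X,B)=\Hom(X,B[1])=0.
\]
Put $D=\End(L)$ and $\Delta=\End(B)$.

\emph{Step 1: a tower ending in $X$.} We construct $(L,B)$-objects $N_0=L,N_1,\dots$ for which the natural map $\End(N_r)\to D$ is bijective. Given $N_r$, any $a$ elements of $\Ext^1_\SH(N_r,B)$ which are independent over $\Delta$ define an extension of $N_r$ by $B^a$ which is an $(L,B)$-object. By Lemma~\ref{MultOne}, $a$ is bounded. Choosing a basis, we obtain a universal extension
\begin{equation}\label{universal}
0\lrt B^a\lrt N_{r+1}\stackrel{p}{\lrt}N_r\lrt0.
\end{equation}
By universality, every endomorphism of $N_r$ lifts to $N_{r+1}$. Since $\End(N_{r+1})$ is a division ring, it is identified with $D$. Thus $D$ acts on the sequence \eqref{universal}. Moreover,
\begin{equation}\label{homs}
\Hom(N_{r+1},N_r)=Dp,
\end{equation}
because $N_{r+1}$ has no nonzero map to the radical of $N_r$.

By Lemma~\ref{MultOne}, we reach some $N_s$ with $\Ext^1_\SH(N_s,B)=0$. Each of the epimorphisms $N_s\to L$ and $X\to L$ then lifts along the other. The lifts are epimorphisms, so $X\cong N_s$.

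\emph{Step 2: in \eqref{universal}, the left $D$-space $W=\Hom(B,B^a)$ is finite dimensional.} If $N_{r+1}\in\ST$, then $W$ embeds in $\Hom_R(B,N_{r+1})$, and Lemma~\ref{HomFinite} applies. Otherwise $N_{r+1}\in\SF[1]$. Let $y_1,\dots,y_m\in W$ be independent over $D$, where $m\ge1$. They define a monomorphism $y\colon B\to N_{r+1}^m$. Let $\pi\colon N_{r+1}^m\to E$ be its cokernel in $\SH$, so that $E\in\SF[1]$. There is an epimorphism $q\colon E\to N_r^m$ with $q\pi=p^m$, and $\Ker q$ is a direct sum of copies of $B$.

Let $g\in\End(E)$. By \eqref{homs}, there is a unique matrix $d\in M_m(D)$ with $qg\pi=p^md$. Then $g\pi-\pi d$ factors through $\Ker q$, so it is zero. Hence $dy=y\gamma$ for a unique $\gamma\in\Delta$.

The map $g\mapsto\gamma$ is a ring homomorphism. It is injective: if $dy=0$, then $d=0$ by the independence of the $y_i$, and so $g=0$. Therefore $\End(E)$ is a domain, and by Fitting's lemma it is a division ring. So $E$ is a shifted brick of class $m[N_{r+1}]-[B]$. By $(*)$, $m$ is bounded.

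\emph{Step 3.} By the induction hypothesis, $B$ has a finite basis $b_1,\dots,b_h$ over $\Delta$. The $D$-linear map $W^h\to B^a$ given by $(y_i)\mapsto\sum y_i(b_i)$ is onto. So $B^a$ is finite dimensional over $D$. The cohomology of $N_0=L$ is finite dimensional over $D$, again by the induction hypothesis. The long exact cohomology sequences of \eqref{universal} give the same for every $N_r$, and in particular for $X$.
\end{proof}

\section{$\tau$-tilting finite rings}\label{Sec:Finite}

We first extract chain conditions from functorial finiteness. We then set up mutation over perfect rings and prove the main theorem.

\subsection{Chain conditions}

\begin{proposition}\label{Perfect}
Suppose that every torsion pair in $\Mod R$ is functorially finite. Then the torsion classes satisfy the descending chain condition, and $R$ is left and right perfect.
\end{proposition}

\begin{proof}
We use Theorem~\ref{PairTheorem} throughout. Suppose that $\ST_1\supsetneq\ST_2\supsetneq\cdots$, and let $\SF$ be the torsion-free class of $\bigcap\ST_i$. Choose $0\neq M_i\in\ST_i\cap\SF$. The nonzero module $\prod M_i/\bigoplus M_i$ is a quotient of each $\prod_{i\ge j}M_i$, so it lies in every $\ST_j$. It is also the direct limit of these products, so it lies in $\SF$. This contradiction proves the chain condition.

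In particular there are finitely many simple modules. Otherwise, for distinct simple modules $S_1,S_2,\dots$, the torsion classes generated by the sets $\{S_j\mid j\ge i\}$ would decrease strictly. Recall that a torsion class generated by simple modules is closed under submodules.

\emph{Every nonzero module has a simple submodule.} Let $\ST$ be generated by all simple modules. It is closed under submodules and products, so there is a smallest right ideal $I$ with $R/I\in\ST$. Write $R/I$ as the direct limit of the modules $R/K$, with $K\subseteq I$ finitely generated. Since $t$ commutes with direct limits, $1+K\in t(R/K)$ for some $K$. Then $R/K\in\ST$, so $I=K$ is finitely generated. If $I\ne0$, it has a maximal submodule $I'$, and $R/I'\in\ST$, contrary to the choice of $I$. So $I=0$ and $\ST=\Mod R$.

\emph{The ring $R$ is semilocal.} Let $S$ be simple and put $\bar R=R/\ann S$. This module embeds in a power of $S$, so it lies in the torsion class generated by $S$. Hence $S$ is the only simple $\bar R$-module. The right socle of $\bar R$ is a nonzero ideal, so it does not annihilate $S$. The quotient of $\bar R$ by its socle thus has no simple module, and $\bar R$ is semisimple. There are finitely many $S$, so $R/J$ is semisimple, where $J$ is the Jacobson radical.

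We have shown that $R$ is left perfect. In particular, every square matrix over $J$ is nilpotent.

\emph{Every nonzero module has a simple quotient.} Consider the torsion class $\ST=\{M\mid MJ=M\}$, and take $(N,n)$ as in Theorem~\ref{PairTheorem}$(c)$. Since $n\in t(tN)$, there is an endomorphism $\varphi$ of $N$ which fixes $n$ and has image in $tN\subseteq NJ$. It lifts along an epimorphism $R^r\to N$ to a matrix over $J$. So $\varphi$ is nilpotent, $n=0$ and $\ST=0$. Hence $R$ is right perfect.
\end{proof}

\subsection{Mutation over perfect rings}
In this subsection $R$ is left and right perfect. The first lemma is a variant of results of Bj\"ork \cite{Bj}.

\begin{lemma}\label{EndPerfect}
If $P$ is a bounded complex of finitely generated projective modules, then $\End_{D(R)}(P)$ is left and right perfect.
\end{lemma}

\begin{proof}
This ring is a quotient of the ring $E$ of chain maps $P\to P$, so it suffices to treat $E$. The ring $E'=\End_R(\bigoplus_iP^i)$ is left and right perfect. The subring $E$ is the centralizer in $E'$ of the differential and the projections.

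A perfect ring is strongly $\pi$-regular, and the Drazin inverse of an element commutes with everything that commutes with that element. Hence $E$ is strongly $\pi$-regular. It has no infinite set of orthogonal idempotents, so it is semiperfect with nil radical $J(E)$.

The image of $J(E)$ in the semisimple ring $E'/J(E')$ is a nil subring, so it is nilpotent by Levitzki's theorem. Thus a power of $J(E)$ lies in $J(E')$, and $J(E)$ is T-nilpotent on both sides.
\end{proof}

Consequently, for a two-term silting complex $P$, the heart $\SH_P$ has finitely many simple objects. Each nonzero object of $\SH_P$ has a simple subobject and a simple quotient.

Let $B\in\ST_P$ be simple in $\SH_P$. Decompose $P$ into indecomposable summands, and let $Q=Q(P,B)$ be the sum of those summands $X$ with $\Hom(X,B)=0$. The functor $\Hom(Q,-)$ is exact on $\SH_P$, and $B$ is the only simple object on which it vanishes.

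\begin{lemma}\label{Mutation}
With this notation, put $M=H^0(Q)$. Then $\Ext^1(M,\Gen M)=0$ and
\[
\Gen M=\ST_P\cap{}^{\perp_0}B.
\]
If $M$ is finendo, then $\Gen M=\ST_{P'}$ for a two-term silting complex $P'$ which has $Q$ as a direct summand.
\end{lemma}

\begin{proof}
For $Y\in\ST_P$, the group $\Ext^1(M,Y)$ embeds in $\Hom(Q,Y[1])=0$. Since $\Gen M\subseteq\ST_P$, it follows that $(\Gen M,M^{\perp_0})$ is a torsion pair. Also $\Hom(M,B)=\Hom(Q,B)=0$, so $\Gen M\subseteq\ST_P\cap{}^{\perp_0}B$.

Conversely, let $Y\in\ST_P\cap{}^{\perp_0}B$, and let $Z$ be its largest quotient in $M^{\perp_0}$. Then $Z\in\SH_P$ and $\Hom(Q,Z)=0$. If $Z\neq0$, then it has a simple quotient in $\SH_P$, which must be $B$. This contradicts $\Hom(Y,B)=0$. So $Y\in\Gen M$.

If $M=\Hom(R,Q)$ is finendo, then $R$ has a left $\add Q$-approximation $R\to Q'$. Its cone $C$ is a two-term complex. Apply $\Hom(-,Q[1])$, $\Hom(Q,-)$ and $\Hom(C,-)$ in turn to the triangle $R\to Q'\to C\to R[1]$. This gives
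\[
\Hom(C,Q[1])=\Hom(Q,C[1])=\Hom(C,C[1])=0.
\]
So $P'=Q\oplus C$ is a two-term silting complex. Since $H^0(C)$ is a quotient of $H^0(Q')$, we have $\ST_{P'}=\Gen M$.
\end{proof}

\begin{lemma}\label{Separate}
If a torsion class $\ST$ is properly contained in $\ST_P$, then $\Hom(\ST,B)=0$ for some $B\in\ST_P$ which is simple in $\SH_P$.
\end{lemma}

\begin{proof}
Choose $0\neq Y\in\ST_P\cap\ST^{\perp_0}$, and let $B$ be a simple subobject of $Y$ in $\SH_P$. Then $B\in\ST_P$. For $T\in\ST$, the group $\Hom(T,B)$ embeds in $\Hom(T,Y)=0$.
\end{proof}

\begin{proposition}\label{Exhaust}
Let $\SP$ be a class of two-term silting complexes containing $R$. Suppose that
\begin{itemize}
\item[$(i)$] whenever $P\in\SP$ and $B\in\ST_P$ is simple in $\SH_P$, there is $P'\in\SP$ with $\ST_{P'}=\ST_P\cap{}^{\perp_0}B$;
\item[$(ii)$] the classes $\ST_P$ with $P\in\SP$ satisfy the descending chain condition.
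\end{itemize}
Then $\Mod R$ has finitely many torsion classes, and each is $\ST_P$ for some $P\in\SP$.
\end{proposition}

\begin{proof}
Let $\ST$ be a torsion class, and start from $\ST_R=\Mod R$. As long as the current class properly contains $\ST$, Lemma~\ref{Separate} provides a step as in $(i)$ whose result still contains $\ST$. Each step makes the class smaller, so by $(ii)$ we arrive at $\ST$. Each class admits only finitely many steps, so K\"onig's lemma shows that only finitely many classes are reached.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{MainTheorem}
The following are equivalent for a ring $R$.
\begin{itemize}
\item[$(a)$] Every torsion pair in $\Mod R$ is functorially finite.
\item[$(b)$] Every torsion pair in $\Mod R$ extends to a $\tau$-$\tau^-$-quadruple.
\item[$(c)$] Every torsion class in $\Mod R$ is $\ST_P$ for a two-term silting complex $P$.
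\item[$(d)$] $R$ is left and right perfect, and $\Mod R$ has finitely many torsion classes.
\item[$(e)$] $R$ is left and right perfect, and the bricks in $\fl R$ have bounded length.
\end{itemize}
These conditions hold for $R$ if and only if they hold for $R^{\rm op}$. They imply that $\Mod R$ has finitely many bricks, all of which are endofinite and of finite length.
\end{theorem}

\begin{proof}
$(c)\Rightarrow(b)$. We have $\ST_P=\Fac(\Add H^0(P))$, and $\Add H^0(P)$ is support $\tau$-tilting. The class $\SF_P=H^0(P)^{\perp_0}$ is closed under direct limits, because $H^0(P)$ is finitely presented. Apply Theorem~\ref{AIRtheorem}.

$(b)\Rightarrow(a)$. This is Proposition~\ref{ASTfacts}.

$(a)\Rightarrow(d)$. By Proposition~\ref{Perfect}, the ring is left and right perfect, and its torsion classes satisfy the descending chain condition. In Lemma~\ref{Mutation}, the torsion class $\Gen M$ is closed under products, so $M$ is finendo. Hence Proposition~\ref{Exhaust} applies to the class of all two-term silting complexes.

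$(d)\Rightarrow(e)$. Suppose that two bricks $Z,Z'\in\fl R$ generate the same torsion class. There is a nonzero map $Z\to Z'$. Its image lies in that torsion class, so it receives a nonzero map from $Z'$. As $Z'$ is a brick, the map $Z\to Z'$ is onto. By symmetry, $Z\cong Z'$. So $\fl R$ has finitely many bricks.

$(e)\Rightarrow(c)$. Assumption $(*)$ of Section~\ref{Sec:Bricks} holds. Let $\SP$ be the class of two-term silting complexes $P$ such that all simple objects of $\SH_P$ lie in $\SD$. It contains $R$. We verify the hypotheses of Proposition~\ref{Exhaust}.

By Lemma~\ref{Separate}, a strict inclusion $\ST_{P'}\subsetneq\ST_P$ with $P\in\SP$ removes a brick of finite length. There are finitely many of these by Lemma~\ref{HomFinite}, so $(ii)$ holds. For $(i)$, let $P\in\SP$, and let $B$, $Q$ and $M$ be as in Lemma~\ref{Mutation}.

\emph{Claim. If $Y\in\SH_P$ satisfies $\Hom(Y,B)=0$, and $\Hom(Q,Y)$ is simple or zero over $\End(Q)$, then $Y\in\SD$.}

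Indeed, a nonzero quotient of $Y$ of finite length has no quotient $B$, and it has at most one composition factor other than $B$. So it is an $(L,B)$-object for one of the finitely many $L$. By Lemma~\ref{MultOne}, the finite length quotients of $Y$ have bounded length. Choose one of maximal length. Its kernel has no simple quotient, so it is zero. Thus $Y$ has finite length in $\SH_P$, which proves the claim.

\emph{The module $M$ is finendo.} The ring $E=\End(M)$ is a quotient of $\End(Q)$, so it is left and right perfect. Let $J$ be its radical and put $\bar M=M/JM$. Since $JM\in\Gen M$, every map $M\to\bar M$ lifts to an element of $E$. Therefore
\[
\Hom(M,\bar M)=\End(\bar M)=:\bar E
\]
is a quotient of $E/J$, and hence semisimple. So $\bar M$ is a finite direct sum of bricks $e\bar M$, where $e\in\bar E$ is a primitive idempotent. Each $\Hom(Q,e\bar M)=e\bar E$ is simple over $\End(Q)$.

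By the claim, these bricks have finite length. By Proposition~\ref{Endofinite}, they are endofinite. So $\bar M$ is finitely generated over $E$. Since $E$ is left perfect, $M$ is finitely generated over $E$ as well. Lemma~\ref{Mutation} now gives $P'$, having $Q$ as a direct summand, with $\ST_{P'}=\ST_P\cap{}^{\perp_0}B$ and $\SF_{P'}=M^{\perp_0}$.

\emph{The complex $P'$ lies in $\SP$.} Let $X$ be simple in $\SH_{P'}$. Then $\Hom(Q,X)$ is simple or zero over $\End(Q)$. If $X\in\ST_{P'}$, the claim applies. Otherwise $X=Z[1]$ with $Z\in\SF_{P'}$. The canonical sequence of $Z$ for $(\ST_P,\SF_P)$ has all its terms in $\SF_{P'}$, so its shift is exact in $\SH_{P'}$. As $X$ is simple, either $Z\in\SF_P$ or $Z\in\ST_P$.

If $Z\in\SF_P$, then $X\in\SH_P$ and $\Hom(X,B)=0$, so the claim applies again. If $Z\in\ST_P$, then $\Hom(Q,Z)=0$ shows that $Z$ has $B$ as a quotient in $\SH_P$. The kernel $Z_0$ lies in $\ST_P$ and satisfies $\Hom(Q,Z_0)=0$, so $Z_0\in\SF_{P'}$. Then $0\to Z_0[1]\to X\to B[1]\to0$ is exact in $\SH_{P'}$, and $X\cong B[1]\in\SD$.

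This proves $(i)$, and Proposition~\ref{Exhaust} gives $(c)$ with $P\in\SP$.

\emph{Bricks.} Let $Z$ be any brick. Write the torsion class generated by $Z$ as $\ST_P$ with $P\in\SP$, and let $B$ be a simple subobject of $Z$ in $\SH_P$. The smaller torsion class $\ST_P\cap{}^{\perp_0}B$ does not contain $Z$, so there is a nonzero map $Z\to B$. The composite $Z\to B\to Z$ is invertible, so $Z\cong B$ has finite length. The assertions on bricks now follow from Lemma~\ref{HomFinite} and Proposition~\ref{Endofinite}.

\emph{Symmetry.} Assume $(a)$--$(e)$ for $R$. We apply Proposition~\ref{Exhaust} to the class of all two-term silting complexes of left modules. Their torsion pairs satisfy Theorem~\ref{PairTheorem}$(b)$. By Proposition~\ref{Duality} and $(d)$, there are only finitely many such pairs. This gives $(ii)$.

For $(i)$, let $Q$ and $M=H^0(Q)$ be as in Lemma~\ref{Mutation}, now for left modules. Let $\sigma$ be the map of finitely generated projective right modules obtained by applying $\Hom_R(-,R)$ to the differential of $Q$. Then
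\[
\ST=\{Y\in\Mod R\mid\Hom(\sigma,Y)\mbox{ is onto}\}
\]
is a torsion class, and its torsion pair is functorially finite by $(a)$. For a left module $L$ we have $\Hom(M,L)\cong\Ker(\sigma\otimes_RL)$. This vanishes if and only if $L^+\in\ST$. So $M^{\perp_0}=\ST^\vee$.

By Proposition~\ref{Duality}, the pair $(\Gen M,M^{\perp_0})$ is functorially finite. Hence $\Gen M$ is closed under products and $M$ is finendo, so Lemma~\ref{Mutation} gives $(i)$. Thus $(c)$ holds for $R^{\rm op}$.
\end{proof}

A right artinian ring is left and right perfect, although it need not be left artinian. We obtain the following.

\begin{corollary}
Let $R$ be a right artinian ring whose finitely generated right bricks have bounded length. Then on each side $R$ has only finitely many bricks and finitely many torsion pairs, and every brick is endofinite and of finite length.
\end{corollary}

\begin{remark}
Perfectness cannot be omitted from $(e)$. A discrete valuation ring has just one brick of finite length, but its torsion modules are not closed under products.
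\end{remark}

\end{document}
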